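\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Vb}{\mathbb{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}[1]{[\![#1]\!]}

\title{A Decidability Dichotomy for Arithmetic Theories\\ of Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integer linear recurrence sequences (LRS) $(u_n)$ for which Presburger arithmetic stays decidable when expanded by the set $U=\{u_n\colon n\in\nat\}\cap\nat$ or by the function $u(n)=\max\{0,u_n\}$. Roughly, this happens exactly when, along arithmetic progressions, $u_n$ is a linear function plus traces of powers of a single Perron number. The classification is complete for non-negative LRS, for diagonalisable LRS, and for LRS of order at most five. For $\langle\intg;<,+,n\mapsto u_n\rangle$ it is complete for all LRS. We also show that $\langle\nat;<,u\rangle$ has an undecidable theory whenever the dominant roots are non-real and no ratio of two of them is a root of unity, whatever their number and multiplicities. Karimov, Nieuwveld, and Ouaknine had treated two non-repeated dominant roots. Our results settle their open case $u_n=n2^n$, and classify all three structures for irreducible LRS.
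\end{abstract}

\section{Introduction}

The first-order theory of the natural numbers with addition is decidable~\cite{presburger}, and it ceases to be so once multiplication is added. A long line of work locates the boundary between these two facts by adding a single sequence to the signature. Linear recurrence sequences (LRS) lie on both sides of that boundary, since they include both the squares and the powers of two. For an integer sequence $(u_n)_{n\in\nat}$, write $U=\{u_n\colon n\in\nat\}\cap\nat$ and $u(n)=\max\{0,u_n\}$. We study the following question of Karimov, Nieuwveld, and Ouaknine~\cite{kno}.

\begin{problem}\label{prob}
For which integer LRS do the structures
\begin{equation}\label{eq:structures}
\langle\nat;+,U\rangle,\qquad \langle\nat;<,u\rangle,\qquad \langle\nat;+,u\rangle
\end{equation}
have decidable first-order theories?
\end{problem}

An \emph{integer LRS} satisfies a recurrence $u_{n+d}=a_1u_{n+d-1}+\dots+a_du_n$ with $a_i\in\intg$ and $a_d\ne0$. The least such $d$ is its \emph{order}. Its \emph{roots} are those of the corresponding characteristic polynomial, and the roots of largest modulus are \emph{dominant}. The LRS is \emph{diagonalisable} if no root is repeated, \emph{non-degenerate} if no ratio of two distinct roots is a root of unity, and \emph{irreducible} if its characteristic polynomial is irreducible over $\rat$.

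\subsection{State of the art for Problem~\ref{prob}}

B\"uchi~\cite{buchi,bes} showed that the values of a polynomial of degree at least two, with positive leading coefficient, define multiplication over $\langle\nat;+\rangle$. Sem\"enov~\cite{semenov80,semenov84} gave criteria for decidability, which cover irreducible LRS with a single, positive dominant root. Hieronymi and Schulz~\cite{hs} proved that $\langle\nat;+,a^\nat,b^\nat\rangle$ has an undecidable theory for multiplicatively independent integers $a,b\ge2$.

Karimov, Nieuwveld, and Ouaknine~\cite{kno} developed the method of~\cite{hs} into a general framework. Their main theorem gives undecidability of all three theories when $(u_n)$ has exactly two dominant roots, both non-repeated, whose ratio is not a root of unity. As far as we know, this is the strongest earlier result on Problem~\ref{prob}. They leave open LRS of order two with a repeated root, such as $n2^n$. They also suggest that irreducible LRS should admit a classification, and point to reducible LRS as a further difficulty. Another question of theirs, on the primes, has since been answered by Nieuwveld~\cite{primes}.

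\subsection{New results for LRS}

Fix $L\ge1$ such that the $L$th powers of the roots of $(u_n)$ and of their moduli generate a torsion-free group. We call the sequences $v_n=u_{Ln+r}$, for $0\le r<L$, the \emph{strands} of $(u_n)$. A strand is \emph{visible} if $\{n\colon v_n>0\}$ has positive upper density, and \emph{thin} if this set is infinite but has density zero. Any other strand has only finitely many positive terms.

In the set $U$, an arithmetic progression can hide other strands. Let $\Pi$ be the union of the classes $b+a\intg$ over all strands of the form $an+b$ with $a>0$. An LRS is eventually periodic modulo every integer. So, replacing $L$ by a multiple, we may assume that each strand eventually stays inside $\Pi$ or eventually stays outside it. In the first case the strand is \emph{absorbed}.

A \emph{Perron number} is a real algebraic integer $\gamma>1$ whose other conjugates all have modulus less than $\gamma$.

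\begin{definition}
A family of strands is \emph{tame} if the following hold.
\begin{itemize}
\item[(T1)] In each strand, the root $1$ has multiplicity at most two, and no other root is repeated.
\item[(T2)] Every root other than $1$ is conjugate to a Perron number.
\item[(T3)] Any two Perron numbers among the roots of the family are multiplicatively dependent.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(u_n)$ be an integer LRS.
\begin{itemize}
\item[(a)] If the visible, non-absorbed strands do not form a tame family, then the theory of $\langle\nat;+,U\rangle$ is undecidable. If they do, and no strand is thin, then it is decidable.
\item[(b)] The same holds for $\langle\nat;+,u\rangle$, with the family of all visible strands.
\item[(c)] The theory of $\langle\intg;<,+,n\mapsto u_n\rangle$ is decidable if and only if the family of all strands is tame.
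\end{itemize}
No strand is thin if $(u_n)$ is non-negative, or diagonalisable, or of order at most five.
\end{theorem}

Without addition we prove the following. The \emph{growth} of a non-zero strand is $n^k\rho^n$, where $\rho$ is the modulus of its dominant roots and $k+1$ is their largest multiplicity.

\begin{theorem}\label{thm:order}
Suppose that some strand $v$ of $(u_n)$, of growth $n^k\rho^n$, satisfies
\[
\liminf_{n\to\infty}\frac{v_n}{n^k\rho^n}\le0<\limsup_{n\to\infty}\frac{v_n}{n^k\rho^n}.
\]
Then the theory of $\langle\nat;<,u\rangle$ is undecidable. The hypothesis holds whenever a non-zero strand has no real dominant root.
\end{theorem}

\begin{corollary}\label{cor}
Let $(u_n)$ be a non-zero integer LRS.
\begin{itemize}
\item[(a)] If the dominant roots are non-real and no ratio of two distinct ones is a root of unity, then all three structures in \eqref{eq:structures} have undecidable theories.
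\item[(b)] Suppose $(u_n)$ is irreducible. If every ratio of two dominant roots is a root of unity, then all three theories are decidable. Otherwise all three are undecidable.
\end{itemize}
\end{corollary}

The undecidability theorem of~\cite{kno} is the case of two non-repeated dominant roots in~(a).

\paragraph*{Some examples}
Theorem~\ref{thm:main} completes the case analysis of~\cite{kno} at order two. For $u_n=(a+bn)\rho^n$ with $b\ne0$ and $|\rho|\ge2$, the theory of $\langle\nat;+,U\rangle$ is undecidable as soon as $U$ is infinite. At higher orders, it is decidable for $2^n+4^n+n$ and undecidable for $2^n+n^2$. It is also undecidable for $10^n+(2+i)^n+(2-i)^n$, although this sequence has a single dominant root.

Several predicates are covered as well. The sets $U_0,\dots,U_{m-1}$ of $m$ sequences $u^{(j)}$ are interdefinable with the single set obtained by interleaving the sequences $mu^{(j)}_n+j$. For instance, the Fibonacci numbers together with the powers of two give an undecidable theory.

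Two cases of Problem~\ref{prob} remain open. One involves thin strands, and the other concerns $\langle\nat;<,u\rangle$ outside Theorem~\ref{thm:order}. We return to them in Section~\ref{sec:discussion}.

\subsection{Our approach to Problem~\ref{prob}}

The set $U$ forgets the order of the terms, omits the negative ones, and mixes the strands. Our first step is to undo all this. Call an integer LRS \emph{exponential} if its roots and their moduli generate a torsion-free group and some root has modulus greater than $1$. By Kronecker's theorem on roots of unity, every strand is either a polynomial in $n$ or exponential.

We say that an expansion $\Mb$ of $\langle\intg;<,+\rangle$ \emph{enumerates} a family of integer sequences if there is an injection $\iota\colon\nat\to\intg^d$ such that $\Mb$ defines the relation $\{(\iota(m),\iota(n))\colon m<n\}$, as well as the map $\iota(n)\mapsto s_n$ for each $s$ in the family. Formulas can then quantify over indices and compare them, but cannot in general add them.

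\begin{theorem}\label{thm:extract}
Let $W\subseteq\intg$ be covered by the values of finitely many exponential LRS. Let $v$ be a visible exponential LRS, all but finitely many of whose positive values lie in $W$. Then $\langle\intg;<,+,W\rangle$ enumerates the family of all integer sequences that satisfy the shortest recurrence of $v$.
\end{theorem}

This lets us treat each root separately; two examples of such a separation appear in~\cite{kno}. We handle failures of (T2) and (T3), as well as Theorem~\ref{thm:order}, by one result on rotations of tori (Theorem~\ref{thm:stack}). It is a higher-dimensional form of the interval stacking of~\cite{hs,kno}. A repeated Perron root gives rise to no rotation, and needs a different argument.

\begin{theorem}\label{thm:repeated}
Let $\gamma$ be a Perron number and $t_n=\Tr_{\rat(\gamma)/\rat}(\gamma^n)$. Every expansion of $\langle\intg;<,+\rangle$ that enumerates the pair of sequences $(t_n)$ and $(nt_n)$ has an undecidable theory.
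\end{theorem}

\section{Preliminaries}

We write $\dist{x}$ for the distance from $x\in\rel$ to the nearest integer, and $\|\cdot\|$ for the maximum norm. For an algebraic number $\lambda$, the trace $\Tr(\lambda^n)$ is taken from $\rat(\lambda)$ to $\rat$.

\subsection{Structures and their theories}

Definable means first-order definable without parameters. The structures $\langle\nat;+,X\rangle$ and $\langle\intg;<,+,X\rangle$ interpret each other, and we pass between them freely. Changing a set in finitely many places does not affect its definability. We use one decidability result.

\begin{theorem}[Sem\"enov~\cite{semenov84}]\label{thm:semenov}
Let $f\colon\nat\to\nat$ be an increasing LRS whose characteristic polynomial is the minimal polynomial of a Perron number. Then the theory of $\langle\nat;+,f\rangle$ is decidable.
\end{theorem}

This is an instance of Sem\"enov's theorem on functions effectively compatible with addition; see also~\cite[Section~1]{kno}. Indeed, $f$ is effectively eventually periodic modulo every integer, and each integer combination $\sum_ia_if(n+b_i)$ is either zero or asymptotic to a computable non-zero multiple of $f(n)$.

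\subsection{Results from number theory}

The first two results are consequences of the Subspace Theorem.

\begin{theorem}[\cite{evertse,vdps}; see the appendix of~\cite{fh}]\label{thm:growth}
Let $v$ be a non-zero, non-degenerate LRS of algebraic numbers whose dominant roots have modulus $\rho$. For every $\varepsilon>0$ we have $|v_n|\ge\rho^ne^{-\varepsilon n}$ for all large $n$.
\end{theorem}

In~\cite{fh} the roots are algebraic integers and $\rho>1$. The general case follows on multiplying $v_n$ by $b^n$ for a suitable integer $b$. In particular, $v$ has finitely many zeros.

\begin{theorem}[{Evertse~\cite[Theorem~1]{evertse}}]\label{thm:evertse}
Let $K$ be a number field, with absolute values normalised to satisfy the product formula. Let $S$ be a finite set of places containing the infinite ones, and let $m\ge1$. Only finitely many projective points $x=(x_0:\dots:x_m)$ have $S$-integral coordinates such that $x_0+\dots+x_m=0$, no proper non-empty subsum vanishes, and
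\[
\prod_{i}\prod_{\nu\in S}|x_i|_\nu\le H(x)^{1/2},\qquad\text{where } H(x)=\prod_\nu\max_i|x_i|_\nu.
\]
\end{theorem}

\begin{theorem}[{Chevalley~\cite[Th\'eor\`eme~1]{chevalley}}]\label{thm:chevalley}
Let $\Gamma$ be a finitely generated multiplicative subgroup of a number field, and let $N,b\ge1$. There is an integer $q$ coprime to $b$ such that every $x\in\Gamma$ with $x\equiv1\pmod q$ is the $N$th power of an element of $\Gamma$.
\end{theorem}

We also use three classical theorems.
\begin{itemize}
\item Baker~\cite{bw}: if $\alpha,\beta>1$ are multiplicatively independent real algebraic numbers, then there is $C$ such that $\dist{k\log_\beta\alpha}\ge|k|^{-C}$ for all integers $k$ with $|k|\ge2$.
\item Boyd~\cite{boyd}: if an irreducible integer polynomial has exactly $m$ roots of maximal modulus, one of which is real, then it is a polynomial in $x^m$.
\item Szemer\'edi~\cite{szemeredi}: a subset of $\nat$ of positive upper density contains arbitrarily long arithmetic progressions.
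\end{itemize}

\subsection{Linear recurrence sequences}\label{sec:profiles}

Let $(u_n)$ have roots $\lambda_1,\dots,\lambda_m$, and put $\theta=(e^{2\pi i/L},\lambda_1/|\lambda_1|,\dots,\lambda_m/|\lambda_m|)$. Let $G$ be the closure of the group generated by $\theta$. We write $G$ additively, and denote its Haar probability measure by $\mu$. By the choice of $L$, the closure $G_0$ of the group generated by $L\theta$ is a torus. The components of $G$ are the cosets $G_r=G_0+r\theta$ for $0\le r<L$.

The sequences $(z\pm n\theta)_{n\in\nat}$ are equidistributed in $G$. They visit an open set $O$ with lower density at least $\mu(O)$, and with bounded gaps if $O\ne\varnothing$. They visit a closed set with upper density at most its measure.

Suppose the strand with residue $r$ is non-zero. Collecting its leading terms gives $k\in\nat$, $\rho\ge1$, and a non-zero function $F\colon G_r\to\rel$ such that
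\begin{equation}\label{eq:profile}
u_n=n^k\rho^n\big(F(n\theta)+o(1)\big)\qquad\text{for } n\equiv r\pmod L.
\end{equation}
Here $F$ is a linear combination of the coordinates, with algebraic coefficients. We call it the \emph{profile} of the strand.

\begin{lemma}\label{lem:profile}
Let $F$ be the profile of a non-zero strand $v$.
\begin{itemize}
\item[(a)] There are $C,c>0$ such that $\mu\{|F|\le\varepsilon\}\le C\varepsilon^c$ for all $\varepsilon>0$.
\item[(b)] The strand is visible if and only if $\max F>0$.
\item[(c)] If $v$ has no real dominant root, then $F$ takes both signs.
\item[(d)] If $v$ is thin, then it has negative terms and at least three repeated roots.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Up to a monomial factor, $F$ is a non-zero polynomial in variables ranging over the unit circle. We use induction on their number. Let $F$ have degree $D\ge1$ and leading coefficient $a$ in the last variable. If $|F|\le\varepsilon$, then either $|a|\le\varepsilon^{1/2}$, or the last variable is within $\varepsilon^{1/(2D)}$ of one of the $D$ zeros. The induction hypothesis bounds the measure of the first set, and Fubini's theorem that of the second.

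(b) This follows from \eqref{eq:profile}, (a), and equidistribution.

(c) Non-real roots of $v$ contribute non-trivial characters of $G_0$. Hence $F$ has mean zero.

(d) A thin strand has $\max F=0$. Thus $F$ is non-constant and has negative mean, so $v$ has negative terms. Moreover, a real root and a pair of non-real roots contribute to $F$, each with multiplicity $k+1$. If $k=0$, the error term in \eqref{eq:profile} decays exponentially. As $F\le0$, Theorem~\ref{thm:growth} then forces $v_n<0$ for large $n$, a contradiction.
\end{proof}

Part (d) proves the last sentence of Theorem~\ref{thm:main}.

\section{Undecidability via permutations}

As in~\cite{kno}, we derive undecidability from the presence of all finite permutations. We say that a family of structures \emph{realises arbitrary permutations} if there are fixed formulas with two properties. In every member, and for all values of their parameters, they define a finite set with two binary relations. Moreover, every finite set with two linear orders arises in this way, up to isomorphism.

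\begin{lemma}\label{lem:perm}
If a family realises arbitrary permutations, then it is undecidable whether a given sentence holds in some member of the family.
\end{lemma}
\begin{proof}
We encode a finite directed graph by two orders, adapting the encoding of sequences in~\cite{kno}. In the first order, list the vertices, followed by three new points for each edge $(a,b)$. In the second order, put the first of these points below all vertices. Place the other two so that the nearest vertices below them are $a$ and $b$, respectively. Given the last vertex as a parameter, fixed formulas recover the graph: $(a,b)$ is an edge if and only if two non-vertices, consecutive in the first order, have $a$ and $b$ as their nearest vertices below in the second.

For a sentence $\varphi$ about graphs, consider the sentence ``for some parameters, the recovered graph is non-empty and satisfies $\varphi$''. It holds in some member if and only if $\varphi$ has a finite model. This is undecidable by Trakhtenbrot's theorem~\cite{trakhtenbrot}.
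\end{proof}

For the rest of this section, $G$ is any closed subgroup of a torus, with Haar probability measure $\mu$, and $\theta$ generates a dense subgroup of $G$.

\begin{definition}
A Lipschitz function $F\colon G\to\rel$ is \emph{admissible} if there is a Lipschitz path $w\colon[0,1]\to G$ such that the following hold.
\begin{itemize}
\item[(A1)] There are $C,c>0$ such that $\mu\{|F|\le\varepsilon\}\le C\varepsilon^c$ for all $\varepsilon>0$.
\item[(A2)] For every $\varepsilon>0$, we have $|F(w(0)+k\theta)|\ge e^{-\varepsilon|k|}$ for all but finitely many $k\in\intg$.
\item[(A3)] Whenever $F(w(0)+k\theta)=0$, the function $F(w(t)+k\theta)$ either vanishes for all small $t$, or is asymptotic to $c_kt^{e_k}$ as $t\to0$, with $c_k\ne0$ and $e_k\ge1$. The second case occurs for $k=0$, with $c_0>0$.
\end{itemize}
\end{definition}

The next theorem is proved in Section~\ref{sec:stack}. The set $T$ is needed because small terms can come in clusters, as they do for $u_n=v_nv_{n+1}$.

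\begin{theorem}\label{thm:stack}
Let $F$ be admissible, $\rho>1$, and $g_d(z)=\rho^dF(z+d\theta)$. There are $\zeta\in(1,2)$ and a finite set $T\subseteq\nat$ containing $0$ with the following property. For any non-empty open intervals $J_1,\dots,J_\ell\subseteq(1,\zeta)$ there are integers $0\le d_0<\dots<d_\ell$, with gaps greater than $2\max T$, such that a set of $z\in G$ of positive measure satisfies, for all $d>d_0$,
\begin{equation}\label{eq:pattern}
g_d(z)\in J_j\ \text{ if } d\in d_j+T \text{ with } 1\le j\le\ell,\qquad g_d(z)\notin[1,\zeta]\ \text{ otherwise.}
\end{equation}
\end{theorem}

\begin{lemma}\label{lem:transfer}
Let $F$ be admissible, $(s_n)$ an integer sequence, and $\sigma_n=n^k\rho^n$ with $\rho>1$. Suppose that each component $G'$ of $G$ is of one of two types.
\begin{itemize}
\item[(i)] $s_n/\sigma_n-F(n\theta)\to0$ along those $n$ with $n\theta\in G'$.
\item[(ii)] $F=-1$ on $G'$, and for every $C>1$ the set of $n$ with $n\theta\in G'$ and $1/C\le s_n/\sigma_n\le C$ has density zero.
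\end{itemize}
Then $\langle\nat;<,n\mapsto\max\{0,s_n\}\rangle$ has an undecidable theory, and so does every structure that enumerates $(s_n)$.
\end{lemma}
\begin{proof}
Let $\tau=\max T$. Given four parameters, mark the indices $m\in(m_1,m_2]$ with $y_1\le s_m\le y_2$, where $y_1>0$. Keep the marked $m$ for which none of $m-1,\dots,m-\tau$ is marked. Order these by $m$ and by $s_m$. By Lemma~\ref{lem:perm}, it suffices to show that every permutation arises.

Choose disjoint intervals $J_1,\dots,J_\ell$ in the desired order, and apply Theorem~\ref{thm:stack}. The conditions \eqref{eq:pattern} for $d_0<d\le d_\ell+\tau$ are open, so they hold on a small closed ball $\mathcal B$. The $n$ with $n\theta\in\mathcal B$ have positive lower density.

Fix $d$ in this range. If $\mathcal B+d\theta$ lies in a component of type (i), then $s_{n+d}/\sigma_n-g_d(n\theta)\to0$ along these $n$. If it lies in one of type (ii), then $g_d<0$ on $\mathcal B$, and $s_{n+d}/\sigma_n\notin[1,\zeta]$ for all these $n$ outside a set of density zero. Hence, for some $n$, the numbers $s_{n+d}/\sigma_n$ satisfy \eqref{eq:pattern} throughout the range.

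Take $m_1=n+d_0$, $m_2=n+d_\ell+\tau$, $y_1=\lceil\sigma_n\rceil$, and $y_2=\lfloor\zeta\sigma_n\rfloor$. The indices kept are exactly $n+d_1,\dots,n+d_\ell$, and $s_{n+d_j}\in\sigma_nJ_j$.
\end{proof}

\section{The first-order theory of $\langle\nat;<,u\rangle$}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We use the notation of Section~\ref{sec:profiles}. The hypothesis says that the profile of some strand, defined on $G_r$, takes a positive value and has a zero. The last sentence of the theorem is therefore Lemma~\ref{lem:profile}(c).

Let $\sigma_n=n^k\rho^n$ be the factor in \eqref{eq:profile} for this strand. Its profile is not constant, so $\rho>1$. Define $F$ on $G$ to be the profile on each component whose strand has the same $k$ and $\rho$, and $-1$ elsewhere. The former components are of type (i) in Lemma~\ref{lem:transfer}. The latter are of type (ii). Indeed, $u_n/\sigma_n\to0$ on a zero strand or a strand of slower growth. On a strand of faster growth, Lemma~\ref{lem:profile}(a) shows that $|u_n|/\sigma_n\le C$ holds only on a set of density zero.

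It remains to show that $F$ is admissible. Condition (A1) is Lemma~\ref{lem:profile}(a). As $G_r$ is connected, the boundary of $\{F>0\}$ in $G_r$ is non-empty. It is semialgebraic over the real algebraic numbers, so it contains a point $w_0$ with algebraic coordinates. By curve selection~\cite[Proposition~8.1.13]{bcr}, there is an analytic path $w\colon[0,1]\to G_r$ with $w(0)=w_0$ and $F(w(t))>0$ for $t>0$. Each function $F(w(t)+j\theta)$, for $j\in\intg$, is analytic in $t$. This gives (A3).

For (A2), fix $j_0$ and consider the two sequences $n\mapsto F(w_0+(j_0\pm Ln)\theta)$. Each is an LRS of algebraic numbers whose roots have modulus $1$. It is non-degenerate by the choice of $L$. It is non-zero because its arguments are dense in a component of $G$. Theorem~\ref{thm:growth} gives (A2), and Lemma~\ref{lem:transfer} finishes the proof.
\end{proof}

\section{The first-order theories of $\langle\nat;+,U\rangle$ and $\langle\nat;+,u\rangle$}

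Theorem~\ref{thm:extract} does not apply to polynomial strands, so we treat these first.

\begin{lemma}\label{lem:poly}
If some visible, non-absorbed strand is a polynomial of degree at least two, then $\langle\nat;+,U\rangle$ defines multiplication.
\end{lemma}
\begin{proof}
Let $W=U\setminus\Pi$. Let $k\ge2$ be the least degree of such a strand, let $P_1,\dots,P_R$ be those of degree $k$, and let $c$ be the leading coefficient of $P_1$. Call an interval \emph{clean} if every element of $W$ in it is a value of some $P_i$. By Theorem~\ref{thm:growth}, the other strands contribute $o(x^{1/k})$ elements to $W\cap[0,x]$. Hence, for every $N$, there are arbitrarily large $n$ for which $[P_1(n),P_1(n+N)]$ is clean.

Put $M=Rk^2$. Choose $C$ such that, for large $n$, the $P_i$ together take at most $C$ values in $[P_1(n),P_1(n+M)]$. Call a polynomial $Q$ of degree $k$ and leading coefficient $c$ \emph{good} for an interval $I$ if $Q(0)<\dots<Q(M)$ lie in $W\cap I$, and $[Q(0),Q(M)]$ contains at most $C$ elements of $W$. This is a first-order property of these values and the endpoints of $I$.

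We claim that, up to translating the variable, only finitely many $Q$ are good for a clean interval. We may assume that $Q(0)$ is large. Then there are $i$, $n$, and a set $J\subseteq\{0,\dots,M\}$ with more than $k^2$ elements, such that $Q(j)=P_i(n+e_j)$ with $0\le e_j\le C$ for all $j\in J$. Fix $i$, $J$, and $(e_j)$. Let $V$ be the space of functions on $J$ given by polynomials of degree less than $k$. The function
\[
j\mapsto P_i(n+e_j)-cj^k=\sum_{l=0}^k\frac{P_i^{(l)}(n)}{l!}\,e_j^l-cj^k
\]
must lie in $V$. This holds either for finitely many $n$, or identically in $n$.

Suppose it holds identically. The derivatives of $P_i$ are linearly independent, so both $e_j$ and $c_ie_j^k-cj^k$ lie in $V$, where $c_i$ is the leading coefficient of $P_i$. Write $e_j=E(j)$ with $\deg E<k$. As $J$ has more than $k^2$ elements, the polynomial $c_iE(X)^k-cX^k$ has degree less than $k$. Thus $E$ is linear, and $Q(X)=P_i(n+E(X))$ is a translate of $P_i(E(X))$. The claim follows.

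Write the $(k-2)$th finite difference of $Q$ as $\kappa X^2+\beta X+\beta'$, where $2\kappa=k!\,c\in\intg$. Put $x=2\beta$ and $y=16\kappa\beta'$. These are integer affine functions of $Q(0),\dots,Q(M)$. The number $y-x^2$ is invariant under translation, so it takes finitely many values on clean intervals. For $Q(X)=P_1(X+n)$ it has a fixed value $\delta$, while $x$ runs through a progression of difference $h=4\kappa$. Impose the Presburger condition $y\equiv x^2+\delta\pmod m$, with $m$ so large that it excludes the other values. Use two more parameters to restrict $x$ to a finite progression of difference $h$.

We obtain a definable family of sets of pairs $(x,y)$ that includes the graph of $x^2+\delta$ on arbitrarily long such progressions. A formula can say that a member of the family is the graph of a function $f$ on its progression, with constant second difference $2h^2$. Every such $f$ satisfies $f(x+t)+f(x-t)-2f(x)=2t^2$. Hence $\{2h^2j^2\colon j\in\nat\}$ is definable. So are the squares, and therefore multiplication~\cite{buchi}.
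\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Undecidability in (a).} By Lemma~\ref{lem:poly}, we may assume that the only visible, non-absorbed polynomial strands are constants. After removing finitely many elements, $W=U\setminus\Pi$ is then covered by the exponential strands. Theorem~\ref{thm:extract} applies to each visible, non-absorbed exponential strand, and these strands violate one of (T1)--(T3). There are four cases.

\emph{Case 1: the root $1$ has multiplicity at least three in some strand.} The sequence $n^2$ satisfies the recurrence of that strand. So the squares are definable.

\emph{Case 2: some root $\lambda\ne1$ is not conjugate to a Perron number.} The structure enumerates $s_n=\Tr(\lambda^n)$. A unique dominant root of $(s_n)$ would be real and positive, hence a Perron number. So there are several dominant roots. None is real, by Boyd's theorem and non-degeneracy. By Lemma~\ref{lem:profile}(c) the profile of $(s_n)$ takes both signs, and it is admissible by Section~\ref{sec:order}. Lemma~\ref{lem:transfer} applies.

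\emph{Case 3: (T2) holds, and some root other than $1$ is repeated.} Its Perron conjugate $\gamma$ is repeated too. So $\Tr(\gamma^n)$ and $n\Tr(\gamma^n)$ satisfy the recurrence of the strand, and Theorem~\ref{thm:repeated} applies.

\emph{Case 4: two Perron roots $\alpha,\beta$ are multiplicatively independent.} The structure enumerates $\Tr(\alpha^n)$ and defines $\{\Tr(\beta^m)\colon m\in\nat\}$. Hence it enumerates
\[
s_n=\min_{m\in\nat}|\Tr(\alpha^n)-\Tr(\beta^m)|=\alpha^n\big(F(n\theta)+o(1)\big),
\]
where $G=\rel/\intg$, $\theta=\log_\beta\alpha$, and $F(x)=\min_{j\in\intg}|1-\beta^{j-x}|$. The function $F$ is Lipschitz and lies between two positive multiples of $\dist{x}$. Also $F(t)\sim t\log\beta$ as $t\to0^+$. With $w(t)=t$, this gives (A1) and (A3), and Baker's theorem gives (A2). Lemma~\ref{lem:transfer} applies again.

\emph{Undecidability in (b) and (c).} In $\langle\nat;+,u\rangle$ the set of positive values of each strand is definable. We apply Lemma~\ref{lem:poly} or Theorem~\ref{thm:extract} to each visible strand separately, and argue as above. In (c) we may also replace a strand $v$ by $-v$, and one of the two is visible unless $v=0$.

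\emph{Decidability.} Let the relevant family be tame. Let $\gamma$ be one of its Perron roots, or $2$ if it has none. By (T3), there is $L'\ge1$ such that the $L'$th power of every Perron root is a power of $\gamma$. Split each strand in the family into $L'$ subsequences. By (T1) and (T2), each of these has the form
\[
an+b+\sum_{e=1}^{E}\Tr_{\rat(\gamma)/\rat}(c_e\gamma^{en}),\qquad a,b\in\rat,\quad c_e\in\rat(\gamma).
\]
Choose $n_0$ such that $f(n)=\Tr(\gamma^{n+n_0})$ is positive and increasing. Writing $c_e\gamma^{-n_0}$ as a polynomial in $\gamma$ expresses the $e$th trace as a rational combination of the values $f(en+j)$. Hence every strand in the family is definable from $f$ and addition.

This proves (c), by Theorem~\ref{thm:semenov}. If no strand is thin, the strands that are not visible have finitely many positive terms, which gives (b). For (a), note also that $U$ differs by a finite set from the union of $\Pi\cap\nat$ and the non-negative values of the visible, non-absorbed strands.
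\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) The dominant roots of every strand are the $L$th powers of the dominant roots of $(u_n)$. These are non-real, since no $\lambda/\overline\lambda$ is a root of unity. So $\Pi=\varnothing$, every strand is visible, and (T2) fails. Apply Theorems~\ref{thm:main} and~\ref{thm:order}.

(b) Let $\lambda$ be a root. The characteristic polynomial of every non-zero strand is the minimal polynomial of $\lambda^L$. It has a single dominant root exactly when all ratios of dominant roots of $(u_n)$ are roots of unity. In that case the strands are tame and none is thin. So the theory of $\langle\nat;+,u\rangle$ is decidable, and this structure defines the other two. Otherwise Boyd's theorem shows that the non-zero strands have no real dominant root, and we conclude as in (a).
\end{proof}

\section{Proof of Theorem~\ref{thm:stack}}\label{sec:stack}

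Write $w_0=w(0)$. The set $K=\{k\in\intg\colon F(w_0+k\theta)=0\}$ is finite by (A2). Let
\[
T=\{k\in K\colon e_k=e_0\text{ and }\rho^kc_k=c_0\}.
\]
Translating $w$ by $(\min T)\theta$, we may assume that $\min T=0$. Choose $\zeta\in(1,2)$ such that $\rho^kc_k/c_0\notin[\zeta^{-1},\zeta]$ for all $k\in K\setminus T$ with $e_k=e_0$. By (A1),
\begin{equation}\label{eq:tail}
\sum_{d>D}\mu\{|g_d|\le2\}=O(\rho^{-cD}).
\end{equation}
We use induction on $\ell$. For $\ell=0$, take $d_0$ so large that this sum, with $D=d_0$, is less than $1$.

Suppose that \eqref{eq:pattern} holds for $d_0,\dots,d_{\ell-1}$ on a set of measure $m>0$. We first find candidates for $d_\ell$. Fix $D>d_{\ell-1}+\max T$ so large that
\[
(1+\log_\rho8)\cdot\mu\{|F|\le4\rho^{-D}\}<m/2.
\]
Let $O$ be the open set of $z$ that satisfy \eqref{eq:pattern} for $d_0<d\le D$. Then $\mu(O)\ge m$. Choose an open set $O'$ with closure in $O$ and $\mu(O')>m/2$.

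Call $d$ \emph{bad} if $\rho^{d-k}F(w_0-k\theta)\in[1/2,4]$ for some $k\ge1$ with $d-k>D$. A given $k$ accounts for at most $1+\log_\rho8$ bad values of $d$, all greater than $k$. It accounts for none unless $|F(w_0-k\theta)|\le4\rho^{-D}$. So the bad $d$ have upper density less than $m/2$. Hence there are infinitely many $d$ that are not bad and satisfy $w_0-d\theta\in O'$. In what follows, $d$ tends to infinity through these values.

Fix $y\in J_\ell$, and a constant $M\ge1$ with $cM>2\dim G$. Define $t>0$ by $\rho^dc_0t^{e_0}=y$, and let $\mathcal B$ be the ball of radius $\rho^{-2d}$ around $w(t)-d\theta$. For $z\in\mathcal B$, the point $z+d\theta$ is within $O(\rho^{-d/e_0})$ of $w_0$. We examine $g_{d'}(z)$ for $d'=d+k>d_0$, in four ranges. All estimates are uniform in $z\in\mathcal B$.

\begin{itemize}
\item Let $d'\le D$. For large $d$ we have $\mathcal B\subseteq O$, so the earlier conditions are preserved.

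\item Let $k\in K$. Then $g_{d'}(z)=\rho^{d+k}F(w(t)+k\theta)+O(\rho^{-d})$. If $k\in T$, this tends to $y\in J_\ell$. Otherwise it tends to $0$, to $\pm\infty$, or to $y\rho^kc_k/c_0$, which lies outside $[1,\zeta]$.

\item Let $k\notin K$ and $D<d'\le Md$. Then $|k|\le Md$. Condition (A2) with $\varepsilon=(\log\rho)/(2e_0M)$ gives $|F(w_0+k\theta)|\ge c'\rho^{-d/(2e_0)}$ for a constant $c'>0$. As $F$ is Lipschitz,
\[
g_{d'}(z)=(1+o(1))\,\rho^{d'}F(w_0+k\theta)
\]
uniformly in $k$. If $k>0$, this exceeds $2$ in absolute value. If $k<0$, it lies outside $[1,2]$ because $d$ is not bad.

\item Let $d'>Md$. By \eqref{eq:tail}, the set of $z$ with $|g_{d'}(z)|\le2$ for some such $d'$ has measure $O(\rho^{-cMd})$. This is $o(\mu(\mathcal B))$, since $\mu(\mathcal B)$ has order $\rho^{-2d\dim G}$.
\end{itemize}

Thus, for large $d$, the choice $d_\ell=d$ makes \eqref{eq:pattern} hold on a subset of $\mathcal B$ of positive measure. \qed

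\section{Proof of Theorem~\ref{thm:extract}}

Linear equations in the values of an LRS are usually analysed with the Subspace Theorem; see~\cite{cl} for an application to expansions of $\langle\intg;+\rangle$. We need the following form.

\begin{lemma}\label{lem:gap}
Let $w$ be an exponential LRS and $c_1,\dots,c_d\in\rat$. There is $C$ such that $w_n\ne\sum_ic_iw_{n_i}$ whenever $n_1,\dots,n_d<n-C$.
\end{lemma}
\begin{proof}
Suppose there is a sequence of solutions with $n-\max_in_i\to\infty$. Write $w_n=\sum_jq_j(n)\lambda_j^n$ with polynomials $q_j$. Let $\lambda_1$ be a dominant root of largest multiplicity. Expand the equation, discard the zero terms, and partition the rest into minimal vanishing subsums. Consider the subsum containing $x_0=q_1(n)\lambda_1^n$. Passing to a subsequence, we may assume that it always consists of the same terms.

As $|\lambda_1|>1$, every term coming from some $w_{n_i}$ is $o(|x_0|)$. So the subsum contains a term $x_1=q_j(n)\lambda_j^n$ with $j\ne1$. Since $\lambda_1/\lambda_j$ is not a root of unity, the height of $x_0/x_1$ grows exponentially in $n$. Hence so does the height of the projective point formed by the subsum.

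Choose $S$ such that the roots are $S$-units and all coefficients are $S$-integers. Each term $x_i$ is then an $S$-integer with $\prod_{\nu\in S}|x_i|_\nu\le n^{O(1)}$. This contradicts Theorem~\ref{thm:evertse}.
\end{proof}

Let $v$ have order $d$, and let $A$ be the companion matrix of its shortest recurrence. Put $s=(v_0,\dots,v_{d-1})$, so that $A^ns=(v_n,\dots,v_{n+d-1})$. These vectors are distinct and span $\rat^d$. By an \emph{orbit} we mean a set $A^{\intg}x=\{A^jx\colon j\in\intg\}$. We first trap the vectors $A^ns$ in finitely many orbits, and then separate the orbits by congruences.

\begin{lemma}\label{lem:orbits}
Some definable set $X\subseteq\intg^d$ contains $A^ns$ for all large $n$, and is contained in finitely many orbits.
\end{lemma}
\begin{proof}
Let $W$ be covered by $R$ exponential LRS. Let $\ell_k(x)$ be the first coordinate of $A^kx$. Let $F$ be the profile of $v$, with $L=1$. As $v$ is visible, there are a non-empty open set $O\subseteq G$ and a neighbourhood $O'$ of $0$ such that $\inf_{O+O'}F>0$.

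For $x\ne0$, the sequence $k\mapsto\ell_k(x)$ is non-zero and non-degenerate, so it has finitely many zeros. Thus each proper subspace of linear forms contains only finitely many $\ell_k$. We can therefore choose greedily a set $\mathcal K$ of $2dR$ indices $k$ with $k\theta\in O'$, such that any $d$ of the forms $\ell_k$, $k\in\mathcal K$, are linearly independent. Define
\[
X_0=\{x\in\intg^d\colon\ell_k(x)\in W\text{ for all }k\in\mathcal K\}.
\]
This set contains $A^ns$ for all large $n$ with $n\theta\in O$, and such $n$ have bounded gaps. So for some $J$, the definable set $X_1=\bigcup_{j=0}^JA^jX_0$ contains $A^ns$ for all large $n$.

Let $x\in X_0$. Some $2d$ of the numbers $\ell_k(x)$ are values of the same covering sequence $w$. Call them $w_{n_1},\dots,w_{n_{2d}}$, with $n_1\ge\dots\ge n_{2d}$. The first of the corresponding forms is a linear combination of the last $d$. So Lemma~\ref{lem:gap} bounds $n_1-n_{d+1}$ independently of $x$. Moreover, the first $d$ forms determine $x$. It follows that $X_1$ is covered by the values of finitely many vector sequences, say $Q$ of them, each of the form
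\[
y_m=M\,(w_{m+e_1},\dots,w_{m+e_d}),\qquad M\in\mathrm{GL}_d(\rat),\quad e_i\in\nat.
\]
Now define
\[
X=\{x\in\intg^d\colon A^jx\in X_1\text{ for }0\le j\le Q,\text{ and }A^jx\ne x\text{ for }1\le j\le Q\}.
\]
This set contains $A^ns$ for all large $n$. If $x\in X$, two of $x,Ax,\dots,A^Qx$ are values of the same sequence $y$. So the orbit of $x$ contains some $y_m$ with $y_{m+e}=A^ay_m$, where $1\le a\le Q$ and $e\ne0$. This relation expresses $w_{m+e+e_1}$ linearly in the $w_{m+e_i}$, and $w_{m+e_1}$ linearly in the $w_{m+e+e_i}$. By Lemma~\ref{lem:gap}, $|e|$ is bounded.

Fix $y$, $a$, and $e$. Each coordinate of $y_{m+e}-A^ay_m$ is zero or a non-degenerate LRS in $m$. So the relation holds either for finitely many $m$, or for all large $m$. In the second case the $y_m$ with $m$ large lie in at most $|e|$ orbits. Hence finitely many orbits cover $X$.
\end{proof}

\begin{lemma}\label{lem:separate}
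Let $s'\in\intg^d\setminus A^{\intg}s$. There is $q$ coprime to $\det A$ such that $s'\not\equiv A^js\pmod q$ for all $j\in\intg$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a root of $v$ with $|\lambda|>1$. There is a linear map $\pi\colon\rat^d\to\rat(\lambda)$ with $\pi(A^js)=\lambda^j$ for all $j\in\intg$. Let $b$ be a positive multiple of $\det A$ such that $b\pi(\intg^d)$ consists of algebraic integers. Put $c=\pi(s')$. For $q$ coprime to $b$, the congruence $s'\equiv A^js\pmod q$ implies $c\lambda^{-j}\equiv1\pmod q$.

If $c=0$, any prime $q\nmid b$ will do.

Suppose $c\ne0$ and $c\notin\lambda^{\intg}$. Let $\Gamma$ be generated by $c$ and $\lambda$. The class of $c$ is a non-trivial generator of the cyclic group $\Gamma/\lambda^{\intg}$, so for some $N$ it is not an $N$th power. Take $q$ from Theorem~\ref{thm:chevalley}.

Finally, suppose $c=\lambda^{j_0}$. Choose a prime $p\nmid b$ with $s'\not\equiv A^{j_0}s\pmod p$, and let $N$ be the order of $A$ modulo $p$. Take $q'$ from Theorem~\ref{thm:chevalley}, with $\Gamma=\lambda^{\intg}$. If $s'\equiv A^js\pmod{pq'}$, then $N$ divides $j-j_0$. This contradicts the choice of $p$, so $q=pq'$ works.
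\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
The matrix $A$ is invertible modulo each $q$ from Lemma~\ref{lem:separate}. So the residues of $A^{\intg}s'$ and $A^{\intg}s$ modulo $q$ are disjoint. Adding finitely many congruence conditions to $X$, we may therefore assume that $X\subseteq A^{\intg}s$.

We next remove the negative powers. The Jordan form of $A$ gives, for $n\in\nat$,
\[
\|A^ns\|\asymp(n+1)^k\rho^n,\qquad\|A^{-n}s\|\asymp(n+1)^{k'}\rho'^{\,n},
\]
where $k,k'\in\nat$, $\rho>1$, and $\rho'>0$. If $\rho'<1$, only finitely many $A^{-n}s$ are integral. If $\rho'\ge1$, there is $C$ such that $\|A^hx\|\le C\|x\|$ whenever $x=A^{-n}s$ and $0\le h\le n$. On the other hand, a suitable fixed $h$ gives $\|A^hx\|>C\|x\|$ for all $x=A^ns$ with $n\in\nat$. Imposing this inequality leaves only finitely many negative powers. Thus $\{A^ns\colon n\in\nat\}$ is definable. Put $\iota(n)=A^ns$.

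By the first estimate, there are $C'$ and $h'$ such that $\|\iota(m)\|>C'\|\iota(n)\|$ fails for $m\le n$ and holds for $m\ge n+h'$. So $m>n$ if and only if this inequality holds, or $\iota(m)=A^j\iota(n)$ for some $1\le j<h'$. Finally, every integer sequence satisfying the shortest recurrence of $v$ is a rational linear combination of the shifts $v_n,\dots,v_{n+d-1}$. It is therefore a definable function of $\iota(n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:repeated}}

Near an index $n$, the sequence $nt_n$ lets us compare the integer $n$ with rational functions of powers of $\gamma$. This gives access to the fractional parts of such functions. We first show that these fractional parts encode all permutations, and then show how to quantify over the exponents.

\subsection{Dense fractional parts}

It is not known in general whether $(\gamma^n)$ is dense modulo $1$. The next lemma avoids this question.

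\begin{lemma}\label{lem:dense}
There are $q\ge1$ and $e\in\{1,2\}$ such that, for every $a_0\ge1$, the numbers
\[
R(a,b,c)=\frac{q(\gamma^b-\gamma^c)}{(\gamma^a-1)^e},\qquad a,b,c\in\nat,\quad a\ge a_0,
\]
are dense modulo $1$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of $z\in\rel/\intg$ such that $(\gamma^n)$ visits every neighbourhood of $z$ with positive upper density. By compactness, $(\gamma^n)$ lies outside any given open superset of $Z$ only on a set of density zero.

Suppose that no $q\ge1$ satisfies $qZ=\{0\}$. Then $Z$ has elements of infinite or arbitrarily large order, so $\{kz\colon k\ge1,\ z\in Z\}$ is dense. Given $k$, $z\in Z$, and $\eta>0$, Szemer\'edi's theorem gives $c$ and $a\ge a_0$ such that $\dist{\gamma^{c+ia}-z}<\eta$ for $0\le i<k$. The sum of these $k$ powers is $(\gamma^{c+ka}-\gamma^c)/(\gamma^a-1)$. It is within $k\eta$ of $kz$ modulo $1$. So $q=e=1$ works.

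Now suppose that $qZ=\{0\}$, and take $e=2$. Fix $j,k\ge1$ and $\eta>0$. The set of $n$ with $\dist{q\gamma^n}\ge\eta$ has density zero. So there are arbitrarily large $a$ with $\dist{q\gamma^{ia-j}}<\eta$ for all $1\le i<k$. For $b=(k+1)a-j$ we have
\[
\frac{q\gamma^b}{(\gamma^a-1)^2}=\sum_{l\ge1}l\,q\gamma^{(k-l)a-j}.
\]
The terms with $l<k$ sum to within $k^2\eta$ of an integer. The sum of those with $l>k$ tends to $0$ as $a\to\infty$. Hence $R(a,b,0)$ comes arbitrarily close to $kq\gamma^{-j}$ modulo $1$. These numbers are dense.
\end{proof}

Put $h(a)=ea/(\gamma^a-1)$. For a triple $p=(a,b,c)$ with $a\ge1$, let
\[
\phi(p)=R(p)-h(a),\qquad\tau(p)=R(p)+h(a).
\]
The correction $h$ is chosen for the identity \eqref{eq:identity} below. As $h(a)\to0$, both $\phi$ and $\tau$ have dense image modulo $1$. Let $E(p,p',k)$ hold if $p$ and $p'$ have positive first entries and
\begin{equation}\label{eq:E}
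0<\phi(p)-\tau(p')-m<\gamma^{-k}\qquad\text{for some }m\in\intg.
\end{equation}
Let $\Vb_B$ be the finite structure on $\{0,\dots,B\}$ with the graph of addition and the relation $E$.

The next proof uses best approximations from the left, in the manner of Hieronymi and Tychonievich~\cite{ht}.

\begin{lemma}\label{lem:VB}
The family $(\Vb_B)_{B\in\nat}$ realises arbitrary permutations.
\end{lemma}
\begin{proof}
For $s\ge1$, let $\Xi_s\subseteq\rel/\intg$ consist of the points $\tau(p')$ where $p'$ has entries at most $s$. For $x\in\rel/\intg$, let $\delta_x(s)$ be the largest $k\in\nat$ such that $x\in(\xi,\xi+\gamma^{-k})$ for some $\xi\in\Xi_s$, or $0$ if there is none. Call $s$ a \emph{jump} of $x$ if $\delta_x(s)>\delta_x(s-1)$.

Let $v_1,\dots,v_\ell\in\nat$. We construct $s_0<\dots<s_\ell$ and non-empty open arcs $X,Y,Z$ such that, for all $x\in X$, $y\in Y$, and $z\in Z$,
\begin{itemize}
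\item the jumps of $x$ in $(s_0,s_\ell]$ are exactly $s_1,\dots,s_\ell$, and
\item $\delta_y(s_i)-\delta_z(s_i)=v_i$ for $1\le i\le\ell$.
\end{itemize}
After step $i$, the arc $X$ will be disjoint from $\Xi_{s_i}$, with left endpoint $\xi_i\in\Xi_{s_i}$. Start with $s_0=1$, any such $X$, and any $Y$ and $Z$.

For step $i+1$, choose $s>s_i$ such that $\Xi_s$ meets both $Y$ and $Z$. Shorten $X$ on the right so that it misses $\Xi_s$. Let $s_{i+1}>s$ be least such that $\Xi_{s_{i+1}}$ meets $X$, say at $\xi_{i+1}$. No $x\in X$ has a jump strictly between $s_i$ and $s_{i+1}$. Replace $X$ by a subarc with left endpoint $\xi_{i+1}$. If this subarc is short enough, it misses $\Xi_{s_{i+1}}$ and all its points have a jump at $s_{i+1}$.

Next, $Y$ contains a point $\xi\in\Xi_{s_{i+1}}$. For every large $k$, the arc $(\xi+\gamma^{-k-1},\xi+\gamma^{-k})$ lies in $Y$, and $\delta_y(s_{i+1})=k$ on it. The same holds for $Z$. Shrink $Y$ and $Z$ to such arcs, with values of $k$ differing by $v_{i+1}$. This completes the construction.

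By density we can take $x,y,z$ to be values of $\phi$. For large $B$, fixed formulas over $\Vb_B$ then define $\delta_x,\delta_y,\delta_z$ on $[s_0,s_\ell]$ from the three triples. Order the jumps of $x$ in $(s_0,s_\ell]$ by size and by $\delta_y-\delta_z$. Every permutation arises in this way.
\end{proof}

\subsection{Computing near a large index}

Let $\Mb$ enumerate $(t_n)$ and $(nt_n)$. By Lemmas~\ref{lem:perm} and~\ref{lem:VB}, it suffices to translate effectively each sentence $\psi$ into a sentence that holds in $\Mb$ if and only if $\psi$ holds in some $\Vb_B$. Our formulas only need to be correct at large indices. The threshold may depend on $\psi$, and we never need to compute it.

\begin{lemma}\label{lem:sign}
Fix $C>0$ and finitely many integers $\alpha_i,\beta_i$. For all large $n$ and all integers $j_i$ with $|j_i|\le C\log n$, the integer $\sum_i(\alpha_i+\beta_i(n+j_i))\,t_{n+j_i}$ has the same sign as
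\begin{equation}\label{eq:xi}
\xi=\sum_i\big(\alpha_i+\beta_i(n+j_i)\big)\gamma^{j_i}.
\end{equation}
\end{lemma}
\begin{proof}
The integer is the trace of $\xi\gamma^n$, so it vanishes if $\xi=0$. Otherwise let $J=\lceil C\log n\rceil$. Then $\xi\gamma^J$ is a non-zero algebraic integer whose conjugates have modulus $n^{O(1)}$. Its norm is at least $1$ in modulus, so $|\xi\gamma^J|\ge n^{-O(1)}$. As $\gamma$ is a Perron number, $\xi\gamma^J\cdot\gamma^{n-J}$ dominates its other conjugates for large $n$.
\end{proof}

Thus $\Mb$ can test the sign of \eqref{eq:xi}, given the indices $n+j_i$. Say that $m$ is \emph{near} $n$ if $t_m\le C_0nt_n$ and $t_n\le C_0mt_m$, where $C_0>2\gamma$ is a fixed integer. For large $n$, this definable relation implies $|m-n|\le2\log_\gamma n$, and is implied by $|m-n|\le\log_\gamma n+1$.

We store numbers in the leading digits of $n$. Fix an integer $g$ with $\gamma^{-g}\le(1-\gamma^{-1})/8$. Let $\varepsilon_1,\varepsilon_2,\dots$ repeat the pattern $1,1,-1,-1$. Consider integer tuples $N=(N_1,\dots,N_s)$ with $N_i-N_{i+1}\ge2g$ and $N_s\ge2g$. Put $\Sigma=\sum_i\varepsilon_i\gamma^{N_i}$. The \emph{cell} of $N$, of \emph{length} $s$, is the set of integers $n$ with
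\[
|n-\Sigma|\le\gamma^{N_s-g}.
\]
Since $2\gamma^{N_{i+1}}\le\gamma^{N_i-g}$, this cell lies in the cell of each prefix of $N$. In particular, $N_1\le\log_\gamma n+1$ for $n$ in the cell. Suppose two tuples of the same length first differ at $i$, with $N_i>N_i'$. Then their cells are at distance at least $(1-\gamma^{-1}-2\gamma^{-g})\gamma^{N_i}>2$. So the cells of length $s$ are the maximal intervals of integers in their union.

Fix $s$. The indices $n+N_i$ are near $n$, and the inequality defining a cell has the form \eqref{eq:xi}. So, at large indices, $\Mb$ defines the union of the cells of length $s$ and the maps $n\mapsto n+N_i$ on it. It also defines the relation of lying in the same cell: all indices in between must belong to the union.

The point of this construction is that $n\mapsto n+N_i$ is a fixed translation on each cell. It can therefore be inverted and composed. Given finitely many affine forms $\ell(N)$ with integer coefficients, there is $K$ such that each $n+\ell(N)$ is reached from $n$ in at most $K$ steps of size $\pm1$ or $\pm N_i$. Call $n$ \emph{interior} if every index reached from $n$ in at most $K$ steps of the relation ``near'' lies in the cell of $n$. This property is definable, and we obtain the following.

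\begin{lemma}\label{lem:local}
At large interior indices $n$, the structure $\Mb$ can test the sign of each given form $\ell(N)$, and the sign of \eqref{eq:xi} when the $j_i$ are among the given forms. If $N_s\ge N_1/2$ and $N_1$ is large, then every $n$ with $|n-\Sigma|\le\gamma^{N_1/4}$ is interior.
\end{lemma}
\begin{proof}
For the first claim, compare $n+\ell(N)$ with $n$, and apply Lemma~\ref{lem:sign}. For the second, $K$ steps move $n$ by $O(N_1)$, whereas the cell has radius at least $\gamma^{N_1/2-g}$.
\end{proof}

\subsection{Translating quantifiers}

We need a margin in \eqref{eq:E}. Suppose it holds and the entries of $p,p',k$ are at most $B$. Put $x=\phi(p)-\tau(p')-m$, and let $a,a'$ be the first entries of $p,p'$. Multiplying $x$ or $\gamma^{-k}-x$ by $\gamma^k(\gamma^a-1)^e(\gamma^{a'}-1)^e$ gives a non-zero algebraic integer whose conjugates have modulus at most $\gamma^{O(B+1)}$. Taking norms, we find a constant $C_1\ge1$, depending only on $\gamma,q,e$, such that
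\begin{equation}\label{eq:margin}
x\ge\gamma^{-C_1(B+1)}\qquad\text{and}\qquad\gamma^{-k}-x\ge\gamma^{-C_1(B+1)}.
\end{equation}

Let $\psi=\mathsf Q_1a_1\cdots\mathsf Q_ra_r\,\chi$ with $\chi$ quantifier-free. Compute an integer $C_2$ with $2(r+1)\gamma^{-C_2}\le\gamma^{-C_1}$. Split a tuple $N$ of length $4(i+1)$ into \emph{blocks} $0,\dots,i$ of four entries each. The \emph{value} of block $l$ is $a_l=N_{4l+1}-N_{4l+2}-2g$. Put
\[
B=a_0,\qquad T=C_2(B+1),\qquad\eta=(r+1)\gamma^{-T},\qquad H=\frac{N_1}{2r+2}.
\]
The bound in \eqref{eq:margin} is then at least $2\eta$. For $0\le i\le r$, a \emph{node of depth $i$} is a cell of length $4(i+1)$ with the following properties.
\begin{itemize}
\item[(N1)] For each $l\le i$, the entries of block $l$ lie in $\big((2r+1-l)H,\ (2r+2-l)H\big]$.
\item[(N2)] For each $l\le i$, we have $a_l\le B$.
\item[(N3)] Some integer $n_0$ satisfies $|n_0-\Sigma|<(i+1)\gamma^{-T}$.
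\item[(N4)] If $i=0$, then $n_0+N_1-\Sigma\ge\gamma^{2T}$.
\end{itemize}
By (N1), all entries exceed $N_1/2$. Lemma~\ref{lem:local} shows that, at large indices, being a node is definable: the cell must contain an interior index $n_0$ at which these conditions hold. For (N4), multiply by $\gamma^{N_1}$ to reach the form \eqref{eq:xi}. The \emph{children} of a node are the nodes of the next depth that it contains. Their tuples extend its tuple by one block.

\begin{lemma}\label{lem:nodes}
Every $B\in\nat$ is the value of arbitrarily large nodes of depth $0$. Inside a sufficiently large node of depth $0$, every node of depth $i<r$ has, for each $a\le B$, a child with $a_{i+1}=a$.
\end{lemma}
\begin{proof}
Let $a\le B$. Among more than $\gamma^T$ integers spaced $B+4g$ apart, the pigeonhole principle gives two, $M>M'$, such that
\[
\dist{(\gamma^M-\gamma^{M'})(\gamma^{a+2g}+1)}<\gamma^{-T}.
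\]
Then $(M+a+2g,\,M,\,M'+a+2g,\,M')$ is a block of value $a$. Its contribution to $\Sigma$ is within $\gamma^{-T}$ of an integer. Such a block exists in every interval of length $\Lambda=(\gamma^T+2)(B+4g)$.

For the first claim, take $a=B$ and place the interval far enough out. For the second, (N4) gives $\gamma^{2T}\le N_1+1$, so $\Lambda=O(\sqrt{N_1}\log N_1)=o(H)$. Hence the new block fits in the range prescribed by (N1), at least $2g$ below the previous block. Appending it preserves (N3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repeated}]
Start from a node of depth $0$, and replace each quantifier $\mathsf Q_ia_i$ by the same quantifier over the children of the current node. By (N2) and Lemma~\ref{lem:nodes}, $a_i$ then ranges over exactly $\{0,\dots,B\}$. It remains to evaluate the atomic formulas at a node of depth $r$. Equalities and instances of addition are conditions on affine forms in $N$, so Lemma~\ref{lem:local} applies to them.

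Consider $E(p,p',k)$, where the first entries $a,a'$ of $p,p'$ are positive. We claim that it holds if and only if some interior index $n$ of the node satisfies
\begin{equation}\label{eq:test}
\eta\le\phi(p)-\tau(p')-(n-\Sigma)\le\gamma^{-k}-\eta.
\end{equation}
By (N3), $|n_0-\Sigma|<\eta$. So \eqref{eq:test} implies \eqref{eq:E} with $m=n-n_0$. Conversely, if \eqref{eq:E} holds, then \eqref{eq:margin} gives \eqref{eq:test} for $n=n_0+m$. This index is interior, because $|m|\le\gamma^{O(B+1)}\le N_1^{O(1)}$.

To test \eqref{eq:test}, multiply it by the positive number $S=(1-\gamma^{-a})^e(1-\gamma^{-a'})^e$. Expand $S=\sum_ic_i\gamma^{j_i}$, where the $c_i$ are fixed integers and the $j_i$ are linear forms in $a,a'$. Applying $X\frac{d}{dX}$ to $X^n(1-X^{-a})^e(1-X^{-a'})^e$ at $X=\gamma$ gives
\begin{equation}\label{eq:identity}
S\cdot\big(n+h(a)+h(a')\big)=\sum_ic_i(n+j_i)\gamma^{j_i}.
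\end{equation}
The middle expression in \eqref{eq:test} equals $R(p)-R(p')+\Sigma-(n+h(a)+h(a'))$. Each of $SR(p)$, $SR(p')$, $S\Sigma$, $S\eta$, and $S\gamma^{-k}$ is a fixed integer combination of powers of $\gamma$ whose exponents are affine forms in $N$. So both inequalities in \eqref{eq:test} have the form \eqref{eq:xi}, and Lemma~\ref{lem:local} applies. Only finitely many forms are used, and they can be computed from $\psi$.

We have constructed a formula that holds at a sufficiently large node of depth $0$ and value $B$ if and only if $\Vb_B\models\psi$. By Lemma~\ref{lem:nodes}, it holds at arbitrarily large nodes of depth $0$ if and only if $\psi$ holds in some $\Vb_B$. The former is a first-order statement about $\Mb$, which completes the reduction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our proofs use the Subspace Theorem. So, unlike~\cite{kno}, we do not obtain computable constants. This does not affect the results, since each reduction depends on only finitely many constants attached to the sequence.

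Theorem~\ref{thm:main}(a,b) falls short of a classification of all LRS in one situation, namely when the relevant visible strands are tame and some strand is thin. An example of order six is
\[
u_n=5^n\big(1-n(1-\cos n\vartheta)\big),\qquad e^{i\vartheta}=\frac{3+4i}{5}.
\]
Its positive terms occur at those $n$ for which $n\vartheta$ is very close to a multiple of $2\pi$. The set $U$ therefore reflects the continued fraction of $\vartheta/2\pi$, about which little is known. Even deciding whether an LRS of order six has infinitely many positive terms would require new results in Diophantine approximation~\cite{ow}.

\begin{problem}
Is the theory of $\langle\nat;+,U\rangle$ decidable for this sequence?
\end{problem}

For $\langle\nat;<,u\rangle$, Corollary~\ref{cor} settles the irreducible case, but we have no full classification. Theorem~\ref{thm:order} says nothing when the profile is strictly positive and the sequence is not eventually monotone. Formulas can then compare consecutive terms at the index $u_n$. We expect the answer to depend on the distribution of $u_n\theta$ in $G$.

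\begin{problem}
For which non-degenerate LRS with a strictly positive, non-constant profile is the theory of $\langle\nat;<,u\rangle$ decidable?
\end{problem}

\end{document}
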